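\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{Maximal foliations under a sharp condition on the mean curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{{\noindent \it Proof.}}{{\hfill$\Box$}\\}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lo}[1]{\|#1\|_{L^{3/2,1}}}
\begin{document}
\maketitle

\begin{abstract}
Chen and Wu recently constructed maximal foliations near an asymptotically flat vacuum Cauchy surface under three smallness conditions on its mean curvature $H$. We construct the foliation, with the same energy estimates, under one weaker condition: $H$ is small in the Lorentz space $L^{3/2,1}$ relative to the $L^2$ curvature energy. No derivative of the curvature enters this condition.

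We also determine when the foliation covers the initial surface with uniform estimates. The smallness threshold must then decay exponentially in the $L^{3/2,1}$ norm of the squared second fundamental form, and such a threshold suffices. Counterexamples show that the covering statement of Chen and Wu needs this correction, and that the norm of $H$ cannot be weakened to $L^{3/2,q}$ for any $q>1$.
\end{abstract}

\section{Introduction}
\subsection{Maximal foliations and $L^2$ curvature}

Let $(M_0,g,h)$ be a smooth connected 3-dimensional initial data set satisfying the vacuum constraints
\begin{equation}\label{ECE}
R+H^2-|h|^2=0,\qquad \dv h-\nabla H=0,\qquad H=\tr h,
\end{equation}
and let $(\mathcal M,\bar g)$ be its maximal development \cite{CG69}. The stability theorem of Christodoulou and Klainerman \cite{CK93}, the bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS15}, and the local versions of the latter \cite{Cz19,CzG22} all start from a surface with $H=0$. One would like to read off from general data whether $\mathcal M$ has a maximal foliation with controlled geometry.

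Some condition is needed, because of topological obstructions \cite{IMP03}. The classical existence theorems \cite{B84,BCM90} impose conditions on the spacetime. Chen and Wu \cite{CW26} gave conditions on the data alone, using the mean curvature flow. Their argument needs $h$ to be bounded along the flow, so their conditions involve one derivative more than \cite{KRS15} does.

\subsection{Our strategy and main results}

We treat two questions separately. The first is how far a maximal hypersurface can be from $M_0$. Its Lorentzian distance function, restricted to $M_0$, is a subsolution of Jang's equation, and this gives a height estimate free of curvature. The second is whether $\mathcal M$ is under control up to that height. Here, as in \cite{CW26}, we alternately move the hypersurface and enlarge the spacetime, but we use elliptic equations and an induction on the length scale.

We keep the setting of \cite{CW26}. Outside a compact set, $M_0$ is the exterior of a ball in $\mathbb R^3$, and for some $0<\epsilon\le1$
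\begin{equation}\label{AC}
g_{ij}=\delta_{ij}+O_4(r^{-\epsilon}),\quad h_{ij}=O_3(r^{-1-\epsilon}),\quad H=O_3(r^{-2-\epsilon}).
\end{equation}
Let $\alpha_0$ be the best constant in
\begin{equation}\label{Sob}
\|\phi\|_{L^{3/2}}\le\alpha_0\|\nabla\phi\|_{L^1},\qquad\phi\in C_0^\infty(M_0).
\end{equation}
Write $\R$ for the spacetime curvature, and put
\[
E_1^2=\int_{M_0}|\R|^2+|\nabla h|^2+|h|^4,\qquad
E_2^2=\int_{M_0}|\nabla\R|^2+|\nabla^2h|^2+|h|^6+|\R|^3+|\nabla h|^3.
\]
We write $E_i(\Sigma)$ for the same quantities on another hypersurface, and exclude the trivial case $E_1=0$. Finally, let
\[
\lo{F}=\int_0^\infty \mathrm{vol}\{|F|>\lambda\}^{2/3}\,d\lambda,\qquad \alpha_2=\lo{\,|h|^2}.
\]
The number $\alpha_2$ is scale invariant, and it is finite by (\ref{AC}).

For $p\in\mathcal M$, let $d^+(p)$ be the Lorentzian distance from $M_0$ to $p$, and $d^-(p)$ that from $p$ to $M_0$. Put $d=d^+-d^-$. A smooth spacelike Cauchy hypersurface has \emph{height} $\tau$ if $d\to\tau$ along it at infinity. By a \emph{maximal foliation} we mean a $C^1$ foliation of an open set by maximal Cauchy hypersurfaces $\Sigma_\tau$ of height $\tau$, where $\tau$ ranges over an interval. The foliations constructed in \cite{CW26} are of this kind.

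Theorem 1.1 of \cite{CW26} assumes, for some $1<p<\frac32$,
\begin{equation}\label{CW}
\begin{gathered}
\|H\|_{L^p}(E_1E_2)^{\frac{3-p}{2p}}<\epsilon_0,\qquad \|H\|_{L^p}E_1^{\frac6p-2}<\epsilon_0,\\
(\|\nabla H\|_{L^2}^2+\|H\|_{L^\infty})(\|\nabla^2H\|_{L^2}^2+E_1E_2\|H\|_{L^\infty})<\epsilon_0^4E_1^8.
\end{gathered}
\end{equation}
It asserts that a maximal foliation satisfying (\ref{energy}) below covers $M_0$. Its constants depend on $p$, $\alpha_0$ and a two-sided bound $\alpha_1$ for the ratios $\mathrm{vol}\,B(x_0,r)/r^3$ at one point $x_0$. Our main result is the following.

\begin{theorem}\label{main}
Let $(M_0,g,h)$ satisfy (\ref{ECE}) and (\ref{AC}). There are $\epsilon_0,C>0$, depending only on $\alpha_0$, such that if
\begin{equation}\label{small}
\lo{H}E_1^2\le\epsilon_0,
\end{equation}
then $\mathcal M$ has a maximal foliation $\{\Sigma_\tau:|\tau|<\epsilon_0E_1^{-2}\}$ with the following properties.

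i) $\Sigma_\tau$ is the only maximal Cauchy hypersurface of height $\tau$. It is asymptotically flat, and $|d|\le|\tau|+C\lo H$ on it.

ii) For every $\tau$,
\begin{equation}\label{energy}
E_1(\Sigma_\tau)\le CE_1,\qquad E_2(\Sigma_\tau)\le CE_2.
\end{equation}

iii) The lapse satisfies $C^{-1}e^{-C\alpha_2}\le n\le1$. The foliation covers $M_0$ if
\begin{equation}\label{cover}
Ce^{C\alpha_2}\lo HE_1^2<\epsilon_0.
\end{equation}
\end{theorem}

\begin{remark}
Since $\|H\|_{L^4}^4\le9E_1^2$, Chebyshev's inequality gives
\[
\lo HE_1^2\le C_p\big(\|H\|_{L^p}E_1^{\frac6p-2}\big)^{\frac{5p}{12-3p}},\qquad 1\le p<\tfrac32.
\]
Thus the second condition in (\ref{CW}) alone implies (\ref{small}). The other two conditions and the constant $\alpha_1$ are not needed.
\end{remark}

Both the norm and the exponential factor in (\ref{cover}) are necessary.

\begin{theorem}\label{sharp}
There are two sequences of data $(M_0,g,h)$ on $\mathbb{RP}^3\setminus\{pt\}$ satisfying (\ref{ECE}) and (\ref{AC}), with the following properties. In both, $\alpha_0,\alpha_1,E_1,E_1^{-1},E_2$ are bounded and $H\to0$ in $W^{2,2}\cap L^\infty$. Every maximal foliation covering the $j$-th initial surface has a leaf with $\int|\R|^2\ge j$. Moreover:

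a) in the first sequence, $\alpha_2\to0$ and $H\to0$ in $L^{3/2,q}$ for every $q>1$, in particular in $L^{3/2}$;

b) in the second, $H\to0$ in $L^p$ for all $1\le p\le\infty$, and $\lo H\le Ce^{-c\alpha_2}$ with fixed $c,C>0$.
\end{theorem}

\begin{remark}
The data in b) eventually satisfy all of (\ref{CW}). So the foliation of \cite{CW26} cannot in general both cover $M_0$ and satisfy (\ref{energy}) with constants depending only on $p,\alpha_0,\alpha_1$. The step concerned is the lower bound for the lapse at the end of the proof in \cite{CW26}. It is quoted from \cite{KRS15}, where it is obtained after a reduction to data with $\|h\|_{L^2}$ small. Theorem \ref{main} iii) supplies the missing dependence. Our examples do not conflict with the convergence of the flow proved in \cite{CW26}.
\end{remark}

The height estimate holds without the vacuum equations.

\begin{theorem}\label{height}
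Let $M_0$ be a spacelike Cauchy hypersurface in a 4-dimensional spacetime whose Ricci tensor is nonnegative on timelike vectors. Suppose that (\ref{Sob}) holds, $h\in L^4$, and $\lo H\|h\|_{L^4}^4\le\epsilon_0(\alpha_0)$. Fix a sign. Let $\Sigma$ be a compact spacelike hypersurface with boundary, whose mean curvature satisfies $\pm H_\Sigma\ge0$ wherever $d^\pm>0$. Then
\[
\max_\Sigma d^\pm\le\max_{\partial\Sigma}d^\pm+36\alpha_0^2\lo H.
\]
\end{theorem}

For $H=0$ this is the maximum principle underlying the uniqueness argument of Brill and Flaherty \cite{BF76}. Our proof combines Lorentzian support functions \cite{AGH98} with Talenti's level set method \cite{T79}. For the curvature estimates, the closest work is that of Czimek and Graf \cite{CzG22}. From it we take the idea of using the extension theorem \cite{Cz18} together with a localized form of the trilinear estimate of \cite{KRS15}.

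The paper is arranged as follows. Section 2 collects preliminaries and the quoted results. Section 3 proves Theorem \ref{height}, and Section 4 gives local curvature estimates. In Section 5 we state bootstrap assumptions and solve a Dirichlet problem under them. In Section 6 we improve these assumptions. Theorems \ref{main} and \ref{sharp} are proved in Sections 7 and 8.

\section{Preliminaries}

For a spacelike hypersurface $\Sigma$, let $N$ be the future unit normal, $A=\langle DN,\cdot\rangle$ the second fundamental form, and $H_\Sigma=\tr A$. The normal of $M_0$ is $N_0$. A normal variation with speed $\phi$ changes $H_\Sigma$ by $\triangle\phi-|A|^2\phi$. If $\Sigma$ touches $\Sigma'$ from the past, then $H_\Sigma\le H_{\Sigma'}$ at the point of contact.

The Gauss and Codazzi equations, and one commutation of derivatives in $\nabla_iA_{jk}\nabla_jA_{ik}$, give
\begin{equation}\label{Sim}
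|\nabla A|^2+\tfrac12|A|^4\le\dv\big(\tfrac12\nabla|A|^2-A(\nabla H_\Sigma)+A*\R\big)+C\big(|\R|^2+|\nabla H_\Sigma|^2+H_\Sigma^4\big).
\end{equation}
Hence, for a cutoff function $\phi$,
\begin{equation}\label{Simloc}
\int\phi^4(|\nabla A|^2+|A|^4)\le C\int\phi^4\big(|\R|^2+|\nabla H_\Sigma|^2+H_\Sigma^4\big)+C\int\phi^2|\nabla\phi|^2|A|^2.
\end{equation}

\subsection{Asymptotic estimates at infinity}

In this subsection the constants depend on the data. Apply the classical local theory \cite{HKM77} to rescaled dyadic annuli. It gives wave coordinates $(x^0,x)$ on a region $\{r\ge R_0,\ |x^0|\le cr\}$, with $x^0=0$ and $\partial_0=N_0$ on $M_0$. On each rescaled annulus, $\bar g$ differs from the Minkowski metric by $O(r^{-\epsilon})$ in $C^{2,1/4}$.

A graph $x^0=f(x)$ with $|\partial f|\le\frac23$ has mean curvature $a^{ij}\partial_{ij}f+b$. Here $a^{ij}$ and $b$ are functions of $(x,f,\partial f)$, and $a^{ij}$ is uniformly elliptic. Since $b(x,0,0)=H$,
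\begin{equation}\label{ab}
|a^{ij}-\delta^{ij}|\le C(r^{-\epsilon}+|\partial f|),\qquad |b|\le Cr^{-1-\epsilon}|\partial f|+C(1+|f|)r^{-2-\epsilon}.
\end{equation}

\begin{lemma}\label{end}
Let $\gamma=\epsilon/2$, let $r_1$ be large and $R\ge4r_1$. Let $f$ be a maximal graph over $\{r_1\le r\le R\}$ with $|f|\le1$, $|\partial f|\le\frac23$, and $f=\tau$ on $\{r=R\}$. Let $0\le n\le2$ solve $\triangle n=|A|^2n$, with $n=-\langle\partial_0,N\rangle$ on $\{r=R\}$. Then for $r\ge2r_1$, uniformly in $R$,
\[
|f-\tau|+r|\partial f|+r^2|\partial^2f|+|n-1|\le Cr^{-\gamma},\qquad|\partial^3f|\le Cr^{-2-\epsilon}.
\]
\end{lemma}

\begin{proof}
The flat Laplacian of $r^{-\gamma}$ is $-\gamma(1-\gamma)r^{-2-\gamma}$. By (\ref{ab}), the graphs $c\pm2(r_1/r)^\gamma$ with $|c|\le3$ have mean curvature of sign $\mp$. Sliding them gives $|f-\tau|\le2(r_1/r)^\gamma$.

On a rescaled annulus, the inhomogeneous term $b(x,\tau,0)$ is $O(r^{-1-\epsilon})$ in $C^{1/4}$ and $O(r^{-\epsilon})$ in $C^{1,1/4}$. The H\"older gradient estimate and the Schauder estimates \cite[Chapters 6 and 13]{GT} give the bounds for the derivatives.

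Finally, $|\triangle n|\le Cr^{-2-2\epsilon}$, and $n=1+O(R^{-\epsilon})$ on $\{r=R\}$. So $1\pm Cr^{-\gamma}$ are barriers for $n$.
\end{proof}

\subsection{Two quoted results}

The first is the local harmonic radius estimate \cite{A90}, \cite[Theorem 5.4]{P97}, after scaling.

\begin{lemma}\label{harm}
For $v,\kappa>0$ there is $L$ with the following property. Suppose $B(p,L)$ is relatively compact in a Riemannian 3-manifold, every ball of radius $\rho$ in it has volume at least $v\rho^3$, and $\|Ric\|_{L^2(B(p,L))}\le L^{-1}$. Then there are coordinates $\{|y|<100\}$ centered at $p$ with $\|g_{ij}-\delta_{ij}\|_{H^2}\le\kappa$.
\end{lemma}

The volume hypothesis follows from (\ref{Sob}). The second result combines Czimek's extension theorem \cite{Cz18} (see also \cite[Section 3]{Cz19}) with the estimates of \cite{KRS15}, which rest on \cite{Sz}.

\begin{theorem}\label{KRS}
Let $(g,k)$ be smooth maximal vacuum data on $\{|y|\le40\}$ with $\|g_{ij}-\delta_{ij}\|_{H^2}+\|k\|_{H^1}\le\kappa$, where $\kappa$ is sufficiently small. They extend to maximal data on $\mathbb R^3$ whose development is smoothly foliated by maximal leaves, $\bar g=-n^2dt^2+g_t$, for $|t|\le15$. Let $T$ and $k$ be the normal and the second fundamental form of the leaves.

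i) On each leaf,
\[
\|n-1\|_{L^\infty}+\|\nabla n\|_{L^\infty}+\|\nabla^2n\|_{L^2\cap L^3}+\|k\|_{H^1}+\|\R\|_{L^2}\le C\kappa.
\]

ii) There is a decomposition $k=k^0+\int k^\omega\,d\mu(\omega)$ into 2-tensors tangent to the leaves, with $\|k^0\|_{L^2_tL^\infty}\le C\kappa$. Each $k^\omega$ is supported in a time interval on which there is a solution $u_\omega$ of the eikonal equation with $\frac12\le Tu_\omega\le2$, and
\[
k^\omega(\nabla u_\omega,\cdot)=0,\qquad|k^\omega|\le\psi_\omega(u_\omega),\qquad\int\|\psi_\omega\|_{L^2(\mathbb R)}\,d\mu\le C\kappa.
\]
\end{theorem}

Part ii) is the representation behind the bilinear and trilinear estimates of \cite{KRS15}. We indicate how to read it off, in the notation of that paper. Up to sign, $k_{ia}$ is the component $(A_i)_{0a}$ of the connection. Sections 6 and 7 there give $A=\operatorname{curl}B+E$, with
\[
\|E\|_{L^2_tL^\infty}+\|\partial\partial_{t,y}B\|_{L^\infty_tL^2}+\|\partial\Box B\|_{L^2_tL^2}\le C\kappa.
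\]
Theorem 10.8 there writes $B$ as a sum and Duhamel integral of expressions
\[
\int_{\mathbb S^2}\int_0^\infty e^{i\lambda u_\omega}F(\lambda\omega)\lambda^2\,d\lambda\,d\omega,
\]
whose norms $\|\lambda^2F\|_{L^2(\mathbb R^3)}$ total at most $C\kappa$. The curl of such an expression is $\int_{\mathbb S^2}\nabla u_\omega\times\Psi_\omega(u_\omega)\,d\omega$. Plancherel's theorem in $\lambda$ gives $\int_{\mathbb S^2}\|\Psi_\omega\|_{L^2}d\omega\le C\|\lambda^2F\|_{L^2}$.

We record two consequences. Note that $DT=k-T\otimes\nabla\log n$. Along a curve with speed at most $\frac12$ relative to $T$, each $u_\omega$ increases at a definite rate. So on such curves
\begin{equation}\label{line}
\int|DT|\,dt\le C\kappa.
\end{equation}
In particular, $\bar g$ is $C\kappa$-close to the Minkowski metric in the coordinates $(t,y)$. Next, $|\nabla_Tk|\le C(|\R|+|\nabla^2n|+|k|^2)$ is $O(\kappa)$ in $L^2$ on each leaf, and $\|k\|_{L^6}\le C\kappa$. Integrating $\partial_t|k|^4$ gives
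\begin{equation}\label{L4}
\big\|\sup_t|DT|\big\|_{L^4(|y|\le40)}\le C\kappa.
\end{equation}

\section{A fundamental height estimate}

\begin{proof} of Theorem \ref{height}.
By time reversal it suffices to treat $d^-$. For $x\in M_0$, let $w(x)$ be the Lorentzian distance from $\Sigma$ to $x$. The function $w$ is continuous and compactly supported, and its maximum $\bar w$ equals $\max_\Sigma d^-$. Put $b=\max_{\partial\Sigma}d^-$, and assume $\bar w>b$.

\textbf{Claim}: on $\{w>b\}$ the function $w$ is locally Lipschitz, and in the sense of distributions
\begin{equation}\label{Jang}
\dv\frac{\nabla w}{W}\ge H-\frac{h(\nabla w,\nabla w)}{W^2},\qquad W=\sqrt{1+|\nabla w|^2}.
\end{equation}
Equality here would be Jang's equation \cite{SY81}.

If $w(x)=l>b$, a maximizing unit speed geodesic $c:[0,l]\to\mathcal M$ runs orthogonally from an interior point $p\in\Sigma$ to $x$. We have $H_\Sigma(p)\le0$. Let $e_1,e_2,e_3\perp c'$ be parallel and orthonormal. Extend $c$ slightly, and embed it in a family of curves $c_y$, $y\in\mathbb R^3$, starting on $\Sigma$, with variation fields $e_i$. Near $x$, define $\ell(c_y(t))$ as the length of $c_y|_{[0,t]}$. Then $\ell$ is smooth, $\ell\le w$ on $M_0$, and $\ell(x)=w(x)$. The first and second variation formulas give, at $x$,
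\begin{equation}\label{secvar}
D\ell=-c',\qquad D^2\ell(c',\cdot)=0,\qquad\sum_iD^2\ell(e_i,e_i)=-H_\Sigma(p)+\int_0^l\bar Ric(c',c')\ge0.
\end{equation}
Put $W=N_0(\ell)=\sqrt{1+|\nabla\ell|^2}$ at $x$. On $T_xM_0$ we have $\nabla^2\ell=D^2\ell+Wh$. The projection along $c'$ is an isometry from $(T_xM_0,g+d\ell^2)$ to $(c')^\perp$. So (\ref{secvar}) says that
\[
\big(g^{ij}-W^{-2}\ell^i\ell^j\big)\big(\nabla_i\nabla_j\ell-Wh_{ij}\big)\ge0,
\]
which is (\ref{Jang}) for $\ell$ at $x$.

The maximizing geodesics ending in a compact subset of $\{w>b\}$ form a compact set. So the functions $\ell$ can be chosen with locally uniform $C^2$ bounds, and $w$ is locally semiconvex. By Alexandrov's theorem, (\ref{Jang}) holds almost everywhere. For local mollifications of $w$, the left side is bounded below and converges almost everywhere. Fatou's lemma proves the \textbf{Claim}.

By scaling, assume $\|h\|_{L^4}\le1$ and $\lo H\le m\le\epsilon_0$, with $m>0$. Put
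\[
K=m^{-3/5},\qquad F=|H|+(|h|-K)_+.
\]
Then $\|F\|_{L^4}\le3$ and $\lo F\le m+\int_K^\infty\lambda^{-8/3}d\lambda\le2m$. For almost every $t\in(b,\bar w)$ define
\[
\mu(t)=\mathrm{vol}\{w>t\},\qquad P(t)=\mathrm{area}\{w=t\},\qquad\Phi(t)=\int_{\{w=t\}}\frac{|\nabla w|}W.
\]
Test (\ref{Jang}) with truncations of $w$ and use the coarea formula. This gives
\[
\Phi(t)\le\int_{\{w>t\}}\Big(F+K\frac{|\nabla w|^2}W\Big)=\int_{\{w>t\}}F+K\int_t^{\bar w}\Phi.
\]
Let $t_0=\max\{b,\bar w-\frac1{2K}\}$, and let $F^*$ be the decreasing rearrangement of $F$. For $t>t_0$, Gronwall's inequality gives
\[
\Phi(t)\le2\int_0^{\mu(t)}F^*\le C\min\{m\mu^{1/3},\mu^{3/4}\}\le Cm^{1/5}\mu^{2/3}.
\]
By (\ref{Sob}), $\mu^{2/3}\le\alpha_0P$. Hence $\Phi\le P/2$ if $\epsilon_0$ is small. The Cauchy--Schwarz inequality gives
\[
P^2\le\Phi\int_{\{w=t\}}\frac W{|\nabla w|}\le\Phi\,(P-\mu').
\]
Therefore $P^2\le-2\Phi\mu'$, and
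\[
1\le4\alpha_0^2\,(-\mu')\,\mu^{-4/3}\int_0^\mu F^*.
\]
Since $\int_0^\infty v^{-4/3}\int_0^vF^*\,dv=\frac92\lo F$, integration gives $\bar w-t_0\le36\alpha_0^2m$. For small $\epsilon_0$ this is less than $\frac1{2K}=\frac12m^{3/5}$. Thus $t_0=b$. Letting $m$ decrease to $\lo H$ finishes the proof.
\end{proof}

\section{Curvature estimates}

A \emph{unit chart} at $x\in M_0$ is a time-oriented isometric embedding into $\mathcal M$ of the region $\{|t|,|y|\le15\}$ of a spacetime from Theorem \ref{KRS}, subject to two conditions. First, $M_0\cap\{|y|\le10\}$ is a graph $t=\varphi_0(y)$ over $\{|y|\le10\}$ with $|\varphi_0|+|\partial\varphi_0|\le\sqrt\kappa$. Second, $|y(x)|\le\frac14$. We denote this graph by $M_x$. A \emph{chart of size} $\rho$ is a unit chart for $\rho^{-2}\bar g$.

\begin{proposition}\label{flux}
Suppose $E_1\le1$ and $\kappa$ is small. Let $S$ be a Lipschitz Cauchy hypersurface. In a unit chart at $x$, let $S'\subset S\cap\{|t|,|y|\le2\}$ be a portion with slope at most $\frac34$. Then, with an absolute constant $C$,
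\[
\int_{S'}|\R|^2\le C\int_{M_x}|\R|^2,\qquad\int_{S'}|D\R|^2+|\R|^3\le C\int_{M_x}|D\R|^2+|\R|^3.
\]
\end{proposition}

\begin{proof}
By time reversal it suffices to work in $\Omega=\{\varphi_0(y)\le t\le4-|y|/2\}$. Its projection $U$ to the $y$-space is bi-Lipschitz to a ball. Let $\mathcal G$ be the family of weakly spacelike Lipschitz graphs $t=\varphi(y)$ over $U$ that lie in $\Omega$. By taking maxima and minima, the part in $\Omega$ of $S$, or of a level set of $t$ or $u_\omega$, can be completed to a member of $\mathcal G$.

For a future causal vector field $P$, put $e=-\langle P,T\rangle$. Let $Y$ be the supremum of its fluxes through the members of $\mathcal G$, and $Y_0$ its flux through $M_0\cap\Omega$. The coarea formula gives
\[
\int_{\Omega\cap\{t=c\}}e\le CY,\qquad\int_\Omega\psi_\omega(u_\omega)^2P(u_\omega)\le\|\psi_\omega\|_{L^2}^2Y.
\]
By Theorem \ref{KRS} and the Cauchy--Schwarz inequality,
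\begin{equation}\label{Theta}
\int_\Omega\Theta\le C\kappa Y,\quad\text{where}\quad\Theta=(|k^0|+|\nabla n|)e+\int\psi_\omega(u_\omega)\sqrt{eP(u_\omega)}\,d\mu.
\end{equation}

\textbf{The first estimate.} Let $Q$ be the Bel--Robinson tensor and $P=-Q(\cdot,T,T,T)$. Then
\[
|\dv P|\le C|k^{ij}Q_{ij00}|+C|\nabla n|e.
\]
The quantity $P(u_\omega)$ is a nonnegative quadratic form in $\R$. By the null decomposition of $Q$ \cite[Chapter 7]{CK93}, on its kernel $Q$ is a multiple of $(du_\omega)^{\otimes4}$. There $k^\omega_{ij}Q_{ij00}=0$. Hence
\[
|k^\omega_{ij}Q_{ij00}|\le C|k^\omega|\sqrt{eP(u_\omega)},
\]
which is the null structure used in \cite{KRS15}. So $|\dv P|\le C\Theta$, and $Y\le Y_0+C\kappa Y$. This proves the first estimate.

\textbf{The second estimate.} Let a dot denote the inner product defined by $\bar g+2T\otimes T$. Now take
\[
P_\mu=-D_\mu\R\cdot D_T\R+\tfrac12T_\mu\,D^\alpha\R\cdot D_\alpha\R,\qquad e=\tfrac12|D\R|^2.
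\]
If $\xi=dt-d\varphi$ is causal, completing the square gives $|\xi\wedge D\R|^2\le C\xi(P)$, where the wedge acts on the derivative index. So the flux controls the tangential derivatives of $\R$. In $\dv P$, the tensor $k$ occurs only through $k^{ia}D_i\R$, because $\tr k=0$. Also $k^\omega_{ia}D_i$ is tangent to the level sets of $u_\omega$. Thus
\begin{equation}\label{divP}
\dv P=\mathcal N+O(\Theta),\qquad\mathcal N=-\Box\R\cdot D_T\R-D^i\R\cdot[D_i,D_0]\R.
\end{equation}
We will remove the cubic term $\mathcal N$ by modifying $P$.

Let $\mathbf E,\mathbf B$ be the electric and magnetic parts of $\R$. Below, $c$ denotes tensors built from $\bar g$, $T$ and the volume form. We claim that $\mathcal N$ is a sum of terms
\begin{equation}\label{form}
W^{ia}c_a(D_i\R,\R),\qquad W\in\{\mathbf E,\mathbf B\}.
\end{equation}
For the commutator this is clear, since its coefficient is $\R_{i0\alpha\beta}$. For the other term, recall that $\Box\R=\R*\R$. Up to a factor, the trace of the product is the only $SO(3)$-invariant trilinear form on traceless symmetric matrices. So this term is a combination of traces $\tr(WW'\dot W)$, where $W,W'\in\{\mathbf E,\mathbf B\}$ and $\dot W$ is the electric or magnetic part of $D_T\R$. The Bianchi identity gives $\dot W_{lc}=\pm\varepsilon_{lpq}W''_{p,qc}$, where $W''_p$ is the magnetic or electric part of $D_p\R$. Hence
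\[
2\tr(WW'\dot W)=\varepsilon_{ijl}\varepsilon_{abc}W_{ia}W'_{jb}\dot W_{lc}=\pm\varepsilon_{abc}W_{ia}W'_{jb}\big(W''_{i,jc}-W''_{j,ic}\big).
\]
Both terms have the form (\ref{form}).

Into (\ref{form}) we substitute the structure equations
\[
\mathbf B_{ia}=\pm\varepsilon_{ipq}D_pk_{qa},\qquad\mathbf E_{ia}=\pm D_0k_{ia}+O(|\nabla^2n|+|k|^2).
\]
From each term $D_0k_{ia}\,c_a(D_i\R,\R)$ we subtract $D_ik_{ia}\,c_a(D_0\R,\R)$, which vanishes since $\dv k=0$. We obtain
\[
\mathcal N=c^{\mu\nu}(D_\mu k,D_\nu\R,\R)+O\big((|\nabla^2n|+|k|^2)|\R||D\R|\big),\qquad c^{\mu\nu}=-c^{\nu\mu}.
\]
Let $J^\mu=c^{\mu\nu}(k,D_\nu\R,\R)$. By antisymmetry, the second derivatives of $\R$ in $\dv J$ form a commutator. Antisymmetry also gives
\[
|c^{\mu\nu}(k^\omega,D_\nu\R,D_\mu\R)|\le C|k^\omega||D\R||du_\omega\wedge D\R|,\qquad|\xi(J)|\le C|k||\R||\xi\wedge D\R|.
\]
Consequently,
\begin{equation}\label{PJ}
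|\dv(P-J)|\le C\Theta+C(|\nabla^2n|+|DT|^2)|\R||D\R|+C|k||\R|^3.
\end{equation}

Put $a=\|\R\|_{L^2(M_x)}\le C$. On a member of $\mathcal G$ we take norms with respect to $dy$. Integration along the $t$-lines gives $\|\R\|_{L^2}\le C(a+Y^{1/2})$. The gradient of $|\R|$ along the graph is at most $C|\xi\wedge D\R|+C|DT||\R|$. So (\ref{L4}) and the Sobolev inequality on $U$ give
\begin{equation}\label{L6}
\|\R\|_{L^6}\le C(a+Y^{1/2}).
\end{equation}
By H\"older's inequality, (\ref{L4}) and (\ref{L6}), the flux of $J$ through any member of $\mathcal G$ is at most $C\kappa(Y+a^2)$. The same bound holds for the integral of (\ref{PJ}) over $\Omega$, by (\ref{Theta}), (\ref{L6}) and Theorem \ref{KRS} i). The divergence theorem gives $Y\le C(Y_0+a^2)$.

If $Y_0\le a^2$, then $Y\le Ca^2$, so $\int_\Omega|\mathcal N|\le Ca^3$ by (\ref{L6}). In that case (\ref{divP}) gives a better bound. In either case,
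\[
Y\le C(Y_0+a^3)\le C\int_{M_x}|D\R|^2+|\R|^3.
\]
Finally, the first estimate and (\ref{L6}) give
\[
\int_{S'}|\R|^3\le Ca^{3/2}(a+Y^{1/2})^{3/2}\le C(Y+a^3).
\]
\end{proof}

\section{Bootstrap assumptions}

We will choose constants $\theta,\kappa,\eta,L^{-1},\delta,\epsilon_0$ small, in this order, depending only on $\alpha_0$. The constant $C_0$ below is absolute and will be fixed in Section 6.

We say that \emph{the bootstrap assumptions hold at scale $1$} if the following is true. There is a smooth future timelike field $Z$ near $M_0$, equal to $\partial_0$ for large $r$, whose flow from $M_0$ exists for $|s|\le\frac12$. In the resulting coordinates $(s,x)$,
\begin{equation}\label{B1}
|\bar g+ds^2-g|\le\theta,\qquad\int|DZ|\,ds\le\theta\quad\text{on each flow line}.
\end{equation}
Call a Lipschitz graph $s=f(x)$ over $M_0$ \emph{admissible} if $|f|\le\frac12$ and $|\nabla f|\le\frac12$. Every admissible graph $S$ satisfies
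\begin{equation}\label{B2}
\sup_{x}\int_{S\cap B(x,1)}|DZ|^4\le1,\qquad\int_S|\R|^2\le C_0E_1^2.
\end{equation}
Here graphs are identified with $M_0$ by the flow. The assumptions hold \emph{at scale $\rho$} if they hold at scale $1$ for $\rho^{-2}\bar g$.

In this section we suppose that they hold at scale $1$ and that $E_1\le\delta$. By Lemma \ref{harm}, balls of radius $50$ in $M_0$ are then uniformly Euclidean. Every inextendible causal curve crosses the slab $\{|s|\le\frac12\}$ exactly once, from bottom to top. So admissible graphs are Cauchy hypersurfaces, and $\frac12|s|\le|d|\le2|s|$ in the slab. Their induced metrics are uniformly equivalent to $g$.

Let $V$ be the parallel transport of $N_0$ along the flow lines, and put
\[
\sigma=-\int_0^s\langle V,Z\rangle\,ds,\qquad\beta(x)=|h|+\beta_1,\qquad\beta_1(x)=\int|\R|\,ds.
\]
Then $|V-Z|\le C\theta$, $\frac12\le\sigma/s\le2$, $\|h\|_{L^4}\le\delta^{1/2}$ and $\|\beta_1\|_{L^2}\le C\delta$. From $D_sD_iV=\R(Z,\partial_i)V$ we get $|DV|\le C\beta$. The form $d\sigma+V^\flat$ annihilates $Z$ and vanishes on $M_0$. Its Lie derivative along $Z$ is $\iota_ZdV^\flat$, so it is also $O(\beta)$.

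On a smooth admissible graph write $V=X+vN$, with $X$ tangent and $1\le v\le C$. The bounds above become
\begin{equation}\label{X}
\nabla X=-vA+O(\beta),\qquad\nabla\sigma=-X+O(\beta).
\end{equation}
Where the graph is maximal, $\dv A=0$. Multiplying the first identity by $\phi^2A$ and integrating by parts then gives
\begin{equation}\label{Cacc}
\int\phi^2|A|^2\le C\int\phi^2\beta^2+|\nabla\phi|^2|X|^2.
\end{equation}

Let $\Omega_R\subset M_0$ be the compact region bounded by $\{r=R\}$, with $R$ large depending on the data. We consider
\begin{equation}\label{DP}
H_\Sigma=\nu H(x)+\lambda(x)f\quad\text{in }\Omega_R,\qquad f=\tau\quad\text{on }\partial\Omega_R.
\end{equation}
Here $\nu\in[0,1]$ and $\tau$ are constants, and $\lambda$ is smooth with $0\le\lambda\le1$ and $|\nabla\lambda|\le1$. We extend $f$ by $\tau$ outside $\Omega_R$.

\begin{lemma}\label{slope}
If $f$ is an admissible solution of (\ref{DP}) with $|f|\le\eta$, then $|\nabla f|\le\frac14$. On unit balls at distance at least $2$ from $\partial\Omega_R$,
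\begin{equation}\label{Xsmall}
\int|X|^2\le C(\sup|f|+\delta^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be a cutoff for such a ball. By (\ref{X}),
\[
\int\phi^2|X|^2\le\int\sigma\dv(\phi^2X)+C\int\phi^2\beta,\qquad|\dv X|\le C(1+\beta).
\]
This gives (\ref{Xsmall}). By (\ref{Simloc}), Young's inequality and (\ref{B2}), $\|A\|_{L^4}\le C$ on the ball. The tangential part $Z^\top$ of $Z$ satisfies
\[
|\nabla|Z^\top||\le C(|A|+|DZ|),\qquad|Z^\top|\le|X|+C\theta.
\]
So $|Z^\top|$ is bounded in $C^{1/4}$, by Morrey's inequality. Together with (\ref{Xsmall}), this gives $|Z^\top|\le C\theta$ when $\eta$ and $\delta$ are small. Hence $|\nabla f|\le C\theta\le\frac14$.

Near $\partial\Omega_R$, the coordinates $(s,x)$ are the wave coordinates. There (\ref{DP}) is uniformly elliptic, with $C^1$ leading coefficients and bounded lower order terms, uniformly for large $R$. The boundary H\"older gradient estimate \cite[Chapter 13]{GT} bounds $f$ in some $C^{1,\alpha}$. Interpolation with $|f|\le\eta$ finishes the proof.
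\end{proof}

Put $F=\nu H(x)+\lambda(x)s$. At a solution, the linearization of (\ref{DP}) acts on the normal speed by
\begin{equation}\label{lin}
\triangle-|A|^2-N(F).
\end{equation}
By the same elliptic estimates, the admissible solutions form a compact set in $C^\infty(\Omega_R)$ along any compact path of parameters. So a solution can be continued along such a path, provided every admissible solution has $|f|\le\eta$ and an invertible operator (\ref{lin}).

\begin{proposition}\label{solve}
Suppose $\lambda=1$ outside a ball $B(x_0,5L)$. Then (\ref{DP}) with $\nu=\tau=0$ has an admissible solution with $|f|\le C_L\delta^{2/7}$.
\end{proposition}

\begin{proof}
We keep $\tau=0$ and decrease $\nu$ from $1$, where $f=0$ is a solution, to $0$. For $\phi$ vanishing on $\partial\Omega_R$, (\ref{Sob}) gives
\begin{equation}\label{coer}
\|\phi\|_{L^2}^2+\|\phi\|_{L^4}^2\le C_L\int|\nabla\phi|^2+\lambda\phi^2.
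\end{equation}
By (\ref{X}) and $|H|\le2\beta$, we have $\dv X=-v\lambda f+O(\beta)$. Multiply by $\sigma^3$, integrate by parts, and use $X=-\nabla\sigma+O(\beta)$. This gives
\[
\int|\nabla\sigma^2|^2+\lambda\sigma^4\le C\int\sigma^2\beta^2+|\sigma|^3\beta.
\]
Since $|\sigma|\le1$, it follows from (\ref{coer}) that $z=\|\sigma\|_{L^4}$ satisfies
\[
z^4\le C_L(z^3\delta^{1/2}+z^2\delta+\delta^2).
\]
So $z^4\le C_L\delta^2$. As $f$ is Lipschitz, $\sup|f|^7\le Cz^4$. Thus $|f|\le C_L\delta^{2/7}\le\eta$.

Finally, $N(F)\ge\frac12\lambda-C|\nabla H|-C|f|$ and $\|\nabla H\|_{L^2}\le C\delta$. By (\ref{coer}), the operator (\ref{lin}) is negative definite when $\delta$ is small.
\end{proof}

\section{Improving bootstrap assumptions}

\begin{lemma}\label{tochart}
If the bootstrap assumptions hold at scale $1$ and $E_1\le\delta$, then every $x_0\in M_0$ has a chart of size $2$.
\end{lemma}

\begin{proof}
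Let $\Sigma$ be the solution from Proposition \ref{solve}, with $\lambda=0$ on $B(x_0,4L)$. It is maximal over that ball. Write $o(1)$ for quantities that tend to zero with $\delta$, for fixed $L$. We apply (\ref{Xsmall}), (\ref{Cacc}), (\ref{Simloc}) and the Gauss equation in turn. Over $B(x_0,2L)$ this gives
\[
\|X\|_{L^2}+\|A\|_{H^1}+\|A\|_{L^4}+\|Ric\|_{L^2}=o(1).
\]
Choose $L$ by Lemma \ref{harm}. After lengths are halved, $\Sigma$ contains a coordinate ball $\{|y|\le40\}$, centered over $x_0$, to which Theorem \ref{KRS} applies.

After smoothing near $\partial\Omega_R$, $\Sigma$ is a smooth Cauchy hypersurface, and $\mathcal M$ is its maximal development. By geometric uniqueness \cite{CG69}, the domain of dependence of the coordinate ball in the spacetime of Theorem \ref{KRS} embeds in $\mathcal M$. This domain contains $\{|t|\le15,\ |y|\le20\}$.

It remains to locate $M_0$. Follow the flow lines of $Z$ from $\{t=0,\ |y|\le15\}$ to $M_0$. These segments have length $o(1)$. By (\ref{line}), (\ref{B1}) and continuity, their speed relative to $T$ stays below $\frac12$. So they move points by $o(1)$ in the coordinates $(t,y)$. By a degree argument, their endpoints project onto a set containing $\{|y|\le10\}$. Each $t$-line meets $M_0$ at most once. Thus $M_0$ is a graph $t=\varphi_0(y)=o(1)$ there, and $y(x_0)=o(1)$.

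The field $V$ is parallel along the segments, and $T=N$ on $\Sigma$. By (\ref{line}), the part $T^\top$ of $T$ tangent to $M_0$ satisfies $|T^\top|\le C(|X|+\kappa)$. Also $|\nabla|T^\top||\le C(|h|+|DT|)$, which is at most $C\kappa+o(1)$ in $L^4$ by (\ref{L4}). Morrey's inequality gives $|T^\top|\le C\kappa+o(1)$. Hence $|\varphi_0|+|\partial\varphi_0|\le\sqrt\kappa$.
\end{proof}

\begin{lemma}\label{toslab}
If $E_1\le1$ and every point of $M_0$ has a unit chart, then the bootstrap assumptions hold at scale $1$. Moreover, every admissible graph satisfies
\begin{equation}\label{B3}
\int_S|D\R|^2+|\R|^3\le CE_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Take charts at the points $x_a$ of a maximal $1$-separated set. The sets $M_{x_a}$ have bounded overlap, since $g$ is nearly Euclidean on each of them. Let $\chi_a$ be a cutoff in the $a$-th chart, equal to $1$ on $\{|t|,|y|\le2\}$ and supported in $\{|t|,|y|<3\}$. Let $T_a$ be the normal field of that chart.

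Suppose $\chi_a\chi_b\ne0$ at a point. The $T_a$-line from this point to $M_0$ is causal, so it stays in the $b$-th chart. On $M_0$, both fields are $C\sqrt\kappa$-close to $N_0$. By (\ref{line}) in both charts and continuity, $|T_a-T_b|\le C\sqrt\kappa$ along the whole line.

Define $Z=\sum\chi_aT_a/\sum\chi_a$. In this sum we replace all but finitely many terms by a single term $\chi_\infty\partial_0$, supported so far out that $|D\partial_0|\le\kappa$. Where $\sum\chi_a\ge1$ we have
\[
|Z-T_a|\le C\sqrt\kappa\quad\text{if }\chi_a\ne0,\qquad|DZ|\le C\sqrt\kappa+C\sum\chi_a|DT_a|.
\]
A flow line starting in $B(x_a,1)$ stays in $\{\chi_a=1\}$ for $|s|\le\frac12$. By (\ref{line}), $\int|DZ|\,ds\le C\sqrt\kappa$. Integrating $\partial_s\bar g=\mathcal L_Z\bar g$ gives (\ref{B1}), once $C\sqrt\kappa\le\theta$.

The first bound in (\ref{B2}) follows from (\ref{L4}). The second bound and (\ref{B3}) follow by summing Proposition \ref{flux} over all $a$. Here we use that $|D\R|\le C(|\nabla\R|+|h||\R|)$ on $M_0$, by the Bianchi identity.
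\end{proof}

\begin{theorem}\label{slab}
If $E_1=\delta$, then the bootstrap assumptions hold at scale $1$, together with (\ref{B3}).
\end{theorem}

\begin{proof}
Extend $N_0$ to a smooth timelike field $Z$ equal to $\partial_0$ for large $r$. On a thin slab, $DZ$ is bounded. So for large $j$, $DZ$ is as small as we wish at scale $2^{-j}$. The bootstrap assumptions then hold at that scale, the curvature bound being the usual Bel--Robinson estimate. Fix $C_0$ larger than the absolute constants arising here and in Lemma \ref{toslab}.

At a scale $\rho\le1$, the rescaled energy is $\rho^{1/2}E_1\le\delta$. Lemmas \ref{tochart} and \ref{toslab} therefore pass from scale $\rho$ to scale $2\rho$, with the same constants. After $j$ steps we reach scale $1$.
\end{proof}

\section{Maximal foliations}

\begin{proof} of Theorem \ref{main}.
Scale so that $E_1=\delta$, and apply Theorem \ref{slab}. Put $\tau_0=\epsilon_0\delta^{-2}$, so that $\lo H\le\tau_0$.

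\textbf{Existence and uniqueness.} Start from the solution in Proposition \ref{solve} with $\lambda\equiv1$. Keeping $\nu=0$, decrease the constant $\lambda$ to $0$, and then let $\tau$ range over $[-\tau_0,\tau_0]$. Along this path $N(F)\ge0$, so (\ref{lin}) is invertible. Since $H_\Sigma=\lambda f$, Theorem \ref{height} applies with both signs. It gives
\[
|f|\le C(|\tau|+\lo H)\le\eta
\]
for small $\epsilon_0$. So we obtain maximal graphs $f_{\tau,R}$ over $\Omega_R$, depending smoothly on $\tau$. The normal speed $n=-\langle Z,N\rangle\partial_\tau f_{\tau,R}$ solves $\triangle n=|A|^2n$. The maximum principle gives $0<n\le2$.

By interior estimates, along a sequence $R\to\infty$ the functions $f_{\tau,R}$ converge in $C^\infty_{loc}(M_0)$, uniformly in $\tau$. The limits $f_\tau$ define admissible maximal graphs $\Sigma_\tau$. By Lemma \ref{end}, $\Sigma_\tau$ has height $\tau$, induced metric $\delta_{ij}+O_2(r^{-\epsilon})$, and $A=O_1(r^{-1-\epsilon})$.

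By the same lemma, the normal speeds converge to the unique solution of
\begin{equation}\label{lapse}
\triangle n=|A|^2n\quad\text{on }\Sigma_\tau,\qquad n\to1.
\end{equation}
This solution satisfies $0<n\le1$, and by uniqueness it is continuous in $\tau$. Hence $f_\tau$ is $C^1$ in $\tau$, with $\partial_\tau f_\tau\ge n/2>0$. We have a maximal foliation with lapse $n$.

Theorem \ref{height}, applied to large compact parts of $\Sigma_\tau$, gives the bound for $d$. Applied with $\Sigma_\tau$ in place of $M_0$, it shows that any maximal Cauchy hypersurface of height $\tau$ has distance zero from $\Sigma_\tau$, and so equals it. This proves i).

\textbf{The energy estimates.} Integrate (\ref{Sim}) over $\Sigma_\tau$. The boundary term vanishes at infinity, and (\ref{B2}) gives $E_1(\Sigma_\tau)\le CE_1$.

Let $Y=\int_{\Sigma_\tau}|D\R|^2+|\R|^3$. By (\ref{B3}), $Y\le CE_2^2$. Multiplying (\ref{Sim}) by $|A|^2$ and integrating gives $\int|A|^6\le C\int|A|^2|\R|^2$. Hence $\|A\|_{L^6}^6\le CY$. It follows that $\|\nabla\R\|_{L^2}^2\le CY$, and that the intrinsic curvature satisfies $\|Rm\|_{L^3}^3\le CY$.

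Simons' identity gives $|\triangle A|\le C(|D\R|+|A||\R|+|A|^3)$. Integration by parts gives $\|\nabla A\|_{L^3}^2\le C\|A\|_{L^6}\|\nabla^2A\|_{L^2}$ and
\[
\|\nabla^2A\|_{L^2}^2\le\|\triangle A\|_{L^2}^2+C\int|Rm|\big(|\nabla A|^2+|A||\nabla^2A|\big)\le CY+CY^{1/2}\|\nabla^2A\|_{L^2}.
\]
The same computation with cutoffs, and the decay of $A$ and $\nabla A$, show beforehand that $\nabla^2A\in L^2$. Therefore $E_2^2(\Sigma_\tau)\le CY$. This proves ii).

\textbf{The lapse.} Let $G$ be the Green function of $-\triangle$ on $\Sigma_\tau$ with pole $p$. By (\ref{lapse}), $\triangle(-\log n)\ge-|A|^2$. Hence
\begin{equation}\label{logn}
-\log n(p)\le\int G|A|^2.
\end{equation}
We have $\int_{\{G=t\}}|\nabla G|=1$ for almost every $t$. The Sobolev inequality for $\min(G,t)$ then gives $\mathrm{vol}\{G>t\}\le Ct^{-3}$. In particular, $\|(G-1)_+\|_{L^2}\le C$ and $\int G|h|^2\le C\alpha_2$. Apply (\ref{Cacc}) with $\phi^2=\min(G,1)$, for which the boundary term vanishes at infinity. We find
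\begin{equation}\label{GA}
\int G|A|^2\le C(1+\alpha_2)+C\int_{\{G\le1\}}|X|^2\frac{|\nabla G|^2}G.
\end{equation}

The field $X$ is bounded, and $X=O(r^{-1})$ by Section 2.1. Using $X=-\nabla\sigma+O(\beta)$, $|\sigma|\le1$ and (\ref{X}), we integrate by parts to get
\[
\int|X|^8\le C\int|X|^6(|A|+\beta)\le C\|X\|_{L^8}^6\big\||A|+|h|\big\|_{L^4}+C\|X\|_{L^8}^4\|\beta_1\|_{L^2}.
\]
So $\|X\|_{L^8}\le C$.

By ii) and Lemma \ref{harm}, the metric of $\Sigma_\tau$ is uniformly $C^{1/2}$ in charts of unit size. Hence $\{G\le1\}$ stays at a definite distance from $p$. On this set $|\nabla G|\le CG$, by the Harnack and Schauder estimates. On $\{2^{-j-1}<G\le2^{-j}\}$, the function $|\nabla G|^2/G$ therefore has integral $\log2$ and is at most $C2^{-j}$. By H\"older's inequality, this set contributes at most $C2^{-j/4}\|X\|_{L^8}^2$ to the last integral in (\ref{GA}).

Summing over $j\ge0$ and using (\ref{logn}) gives $n\ge C^{-1}e^{-C\alpha_2}$. Finally, $|f_0|\le C\lo H$ and $\partial_\tau f_\tau\ge n/2$. Under (\ref{cover}) there is thus $\tau<\tau_0$ with $f_{-\tau}<0<f_\tau$ everywhere. So the foliation covers $M_0$.
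\end{proof}

\section{Counterexamples}

Consider the $\mathbb{RP}^3$ geon of mass $1$. It is the quotient of the Kruskal spacetime by the spatial reflection composed with the antipodal map. Its time symmetric slice $S_0$ has metric $g_S=U^4dx^2$ on $\{|x|\ge\frac12\}$, where $U=1+\frac1{2|x|}$ and antipodal points of the inner sphere are identified.

The symmetric maximal slices of \cite{E73,BM98} descend to a smooth maximal foliation $\{S_\tau\}_{\tau\in\mathbb R}$. In terms of the area radius $r$, the metric of $S_\tau$ is
\[
\Big(1-\frac2r+\frac{c_\tau^2}{r^4}\Big)^{-1}dr^2+r^2g_{\mathbb S^2},\qquad c_\tau^2\to\frac{27}{16}\quad\text{as }\tau\to\infty.
\]
In the limit the bracket has a double zero at $r=\frac32$. So the volume of $S_\tau\cap\{r\le2\}$ diverges. The Kretschmann scalar is $48r^{-6}$, and hence
\begin{equation}\label{geon}
\int_{S_\tau}|\R|^2\to\infty\quad\text{as }\tau\to\infty.
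\end{equation}
By Theorem \ref{height}, $S_\tau$ is the only maximal Cauchy hypersurface of height $\tau$.

\begin{proof} of Theorem \ref{sharp} a).
Fix $\chi\in C_0^\infty(1,2)$ with maximum $1$. For large $\Lambda$ put $l=e^\Lambda$. Let $M_0$ be the modification of $S_0$ given in Schwarzschild coordinates by
\[
t=\Lambda\,\chi(l^{-1}\log r).
\]
Then $h$ is supported in $\{e^l\le r\le e^{2l}\}$, and $|\nabla^ih|\le C_i\Lambda l^{-1}r^{-2-i}$. So $\|H\|_{L^{3/2,q}}\le C\Lambda l^{1/q-1}\to0$ for $q>1$, as $\Lambda\to\infty$. The other bounds on the data follow from the same pointwise estimate.

The surface $M_0$ meets $S_0$ and contains points to the future of $S_{\Lambda-1}$. So every maximal foliation covering it contains $S_{\Lambda-1}$. Now use (\ref{geon}).
\end{proof}

For b) we place, far from the geon, a long conical region in which the lapse collapses. The foliation needs a long time to cross a small bump at the tip. During that time the geon produces a large energy.

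\begin{proof} of Theorem \ref{sharp} b).

\textbf{Step 1: maximal data.} Let $J$ be a large integer, $\ell=2^{J/2}$, and $z\in\mathbb R^3$ with $|z|\ge100\ell$. Put
\[
y=\frac{x-z}\ell,\qquad q=(|y|^2+4^{-J})^{1/2},\qquad\varrho=\ell q^{1/2},\qquad\varpi=\max\{1,q^{-1/4}\}.
\]
In Steps 1 and 2, all constants are independent of $J$ and $z$.

Let $\Xi_0\ne0$ be a smooth transverse traceless tensor on flat $\mathbb R^3$ supported in $\{1<|y|<2\}$. One can take the linearized Cotton--York tensor of a generic perturbation supported there. The tensor with $x$-components
\[
\Xi=\ell^{-1}U^{-2}\sum_{j=0}^J4^j\,\Xi_0(2^jy)
\]
is transverse and traceless for $g_S$. We solve
\[
-8\triangle_{g_S}\phi=|\Xi|^2\phi^{-7},\qquad\phi\to1.
\]
Let $\psi\to1$ solve $-8\triangle_{g_S}\psi=|\Xi|^2\varpi^{-7}$. The Green function of $g_S$ is comparable to the inverse distance. So the $j$-th term of $\Xi$ contributes to $\psi$ an amount comparable to $2^{j/4}\min\{1,2^{-j}/|y|\}$. Summing gives $\psi\approx\varpi$. Hence $C\psi$ is a supersolution and $C^{-1}\psi$ is a subsolution. Exhaustion by domains with boundary value $1$ gives a solution with
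\[
\phi\approx\varpi,\qquad0\le\phi-1\le C/|y|\quad\text{for }|y|\ge2.
\]

Then $\hat M=(S_0,\hat g=\phi^4g_S,\hat h=\phi^{-2}\Xi)$ is a maximal vacuum data set satisfying (\ref{AC}). The map $y\mapsto\varpi^2y$ shows that it is uniformly bi-Lipschitz to $S_0$. On $\{|y|\le3\}$, the function $\varrho$ is comparable to one plus the distance from $z$. Rescaled elliptic estimates give there
\begin{equation}\label{cone}
|\nabla^i\hat h|\le C_i\varrho^{-1-i},\qquad|\nabla^iRm|\le C_i\varrho^{-2-i}.
\end{equation}
Elsewhere $\hat h=0$ and $\phi$ is harmonic. It follows that $\alpha_0,\alpha_1,E_1,E_2\le C$ and $\alpha_2\le CJ$. For fixed $J$, $\hat M$ converges to $S_0$ smoothly on compact sets as $|z|\to\infty$. In particular, $E_1\ge c$ for large $|z|$.

Let $s$ be the Gaussian time from $\hat M$ in its development. By (\ref{cone}) and the local theory, these coordinates exist over $\{|y|\le2\}$ for $|s|\le c\varrho$, with scale invariant bounds. Put
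\[
b=\ell^{1/4}(\phi U)^{-1}q^{-1/8}\approx\varrho^{1/4},\qquad\zeta=2^{-J/16}.
\]
Let $M_0$ be the graph $s=2\zeta b\,\chi(2^Jy)$, where $\chi\ge0$ is supported in the unit ball and $\chi(0)=1$. This changes $\hat M$ by $O(\zeta)$ in every $C^i$ norm, on a set of bounded size. So $M_0$ satisfies the same bounds as $\hat M$, and all the norms of $H$ in the statement are $O(\zeta)$. Since $\alpha_2\le CJ$, we have $\zeta\le e^{-c\alpha_2}$.

\textbf{Step 2: a covering foliation is long.} Let $\{\Sigma_\tau\}$ be a maximal foliation covering $M_0$. Heights relative to $M_0$ and to $\hat M$ agree. Apply Theorem \ref{height} with $\hat M$ as the base. It shows that $\Sigma_\tau$ lies on the side of $\hat M$ given by the sign of $\tau$, within distance $|\tau|$. By the strong maximum principle, the leaf through a point of $M_0\cap\hat M$ is $\hat M$. Thus $\Sigma_0=\hat M$ belongs to the foliation.

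The scalar curvature of $\hat g=(\phi U)^4dx^2$ is $|\hat h|^2$. The flat Laplacian in $y$ of $q^{-1/8}$ is at most $-cq^{-17/8}$. By conformal covariance, on $\{|y|\le2\}$,
\[
\triangle b-|\hat h|^2b\le\triangle b-\tfrac18|\hat h|^2b=(\phi U)^{-5}\triangle_x(\phi Ub)\le-c\,b\varrho^{-2}.
\]
Let $\mathcal B$ be the graph $s=\zeta b$ over $\{|y|\le2\}$. Its mean curvature is at most $-c\zeta b\varrho^{-2}+C\zeta^2b^2\varrho^{-3}$, which is negative for large $J$.

The graph $\mathcal B$ lies in the future of $\Sigma_0$, and its center lies in the past of a point of $M_0$. So there is a first $\tau>0$ for which $\Sigma_\tau$ touches $\mathcal B$. The contact cannot be interior, since $H_{\mathcal B}<0$. On $\partial\mathcal B$, the distance from $\hat M$ is at least $c\zeta\ell^{1/4}=c2^{J/16}$. Hence the foliation contains $\Sigma_\tau$ for all
\[
0\le\tau\le\Lambda,\qquad\Lambda=c2^{J/16}.
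\]

\textbf{Step 3: convergence to the geon.} Fix $J$. We show that $\Sigma_\Lambda$ is close to $S_\Lambda$ on compact sets when $|z|$ is large. Constants may now depend on $J$, but not on $z$.

Let $r_*=\min\{|x|,|x-z|\}$. For large $r_1$, on $\{r_*\ge r_1\}$ we have $\hat h=0$, and $\hat g_{ij}-\delta_{ij}=O(r_*^{-1})$ with the corresponding bounds for derivatives. So (\ref{ab}) holds there in Gaussian coordinates, with $r_*$ in place of $r$ and $\epsilon=1$. By Step 2, $\Sigma_\tau$ is a graph over this region, with $0\le f_\tau\le\tau$. The function
\[
b_1=(r_1/|x|)^{1/2}+(r_1/|x-z|)^{1/2}
\]
has flat Laplacian at most $-cr_1^{1/2}r_*^{-5/2}$, and $|\partial^ib_1|\le Cr_1^{1/2}r_*^{-1/2-i}$. Sliding barriers as in Lemma \ref{end} gives $|f_\tau-\tau|\le\Lambda b_1$.

Fix a small $\epsilon'>0$. Choose $r_2$ so large that the following holds on the cylinder $\{|x|=r_2\}$. The Gaussian time of $S_\tau$ is within $\epsilon'$ of $\tau$ for $-1\le\tau\le\Lambda+1$. The same is true of $\Sigma_\tau$ for $0\le\tau\le\Lambda$ and all large $|z|$.

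On the part of $S_{\tau\pm3\epsilon'}$ inside the cylinder, solve $\triangle u-|A|^2u=-1$ with zero boundary values. Push this part normally by $\pm\epsilon''u$, with $\epsilon''$ much smaller than $\epsilon'$. We obtain continuous families of compact hypersurfaces $S_\tau^\pm$, $0\le\tau\le\Lambda$, with mean curvature of strict sign $\mp$.

By Cauchy stability, each compact region of the geon embeds in the development of $\hat M$ for large $|z|$, and the metrics converge smoothly. So the signs persist. At $\tau=0$, $\Sigma_\tau$ lies strictly between $S_\tau^-$ and $S_\tau^+$. A first contact cannot occur on the boundary, by the choice of $r_2$. It cannot occur in the interior, because of the signs. Thus $\Sigma_\Lambda$ lies between $S_\Lambda^-$ and $S_\Lambda^+$.

Since $\epsilon'$ is arbitrary, $\Sigma_\Lambda\to S_\Lambda$ locally uniformly as $|z|\to\infty$. The limit is smooth and spacelike. By Bartnik's interior gradient estimate \cite[Section 3]{B88}, maximal hypersurfaces that converge locally uniformly to such a limit, in smoothly converging metrics, converge smoothly on compact sets. Hence for $|z|$ large depending on $J$, every maximal foliation covering $M_0$ satisfies
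\[
\int_{\Sigma_\Lambda}|\R|^2\ge\frac12\int_{S_\Lambda}|\R|^2.
\]
Let $J\to\infty$. By (\ref{geon}), a subsequence has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A90} M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990).
\bibitem{AGH98} L. Andersson, G. J. Galloway, R. Howard, A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry, Comm. Pure Appl. Math. 51 (1998).
\bibitem{B84} R. Bartnik, Existence of maximal surfaces in asymptotically flat spacetimes, Comm. Math. Phys. 94 (1984).
\bibitem{B88} R. Bartnik, Regularity of variational maximal surfaces, Acta Math. 161 (1988).
\bibitem{BCM90} R. Bartnik, P. T. Chru\'sciel, N. \'O Murchadha, On maximal surfaces in asymptotically flat space-times, Comm. Math. Phys. 130 (1990).
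\bibitem{BM98} R. Beig, N. \'O Murchadha, Late time behaviour of the maximal slicing of the Schwarzschild black hole, Phys. Rev. D 57 (1998); arXiv:gr-qc/9706046.
\bibitem{BF76} D. Brill, F. Flaherty, Isolated maximal surfaces in spacetime, Comm. Math. Phys. 50 (1976).
\bibitem{CW26} B.-L. Chen, R.-B. Wu, On the existence of maximal foliations in general relativity, arXiv:2608.26816.
\bibitem{CG69} Y. Choquet-Bruhat, R. Geroch, Global aspects of the Cauchy problem in general relativity, Comm. Math. Phys. 14 (1969).
\bibitem{CK93} D. Christodoulou, S. Klainerman, The global nonlinear stability of the Minkowski space, Princeton University Press, 1993.
\bibitem{Cz18} S. Czimek, An extension procedure for the constraint equations, Ann. PDE 4 (2018).
\bibitem{Cz19} S. Czimek, The localised bounded $L^2$-curvature theorem, Comm. Math. Phys. 372 (2019); arXiv:1807.08306.
\bibitem{CzG22} S. Czimek, O. Graf, The spacelike-characteristic Cauchy problem of general relativity in low regularity, Ann. PDE 8 (2022); arXiv:1909.07355.
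\bibitem{E73} F. Estabrook, H. Wahlquist, S. Christensen, B. DeWitt, L. Smarr, E. Tsiang, Maximally slicing a black hole, Phys. Rev. D 7 (1973).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed., Springer, 1983.
\bibitem{HKM77} T. Hughes, T. Kato, J. Marsden, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity, Arch. Rational Mech. Anal. 63 (1977).
\bibitem{IMP03} J. Isenberg, R. Mazzeo, D. Pollack, On the topology of vacuum spacetimes, Ann. Henri Poincar\'e 4 (2003); arXiv:gr-qc/0206034.
\bibitem{KRS15} S. Klainerman, I. Rodnianski, J. Szeftel, The bounded $L^2$ curvature conjecture, Invent. Math. 202 (2015); arXiv:1204.1767.
\bibitem{P97} P. Petersen, Convergence theorems in Riemannian geometry, in: Comparison geometry, MSRI Publ. 30, 1997.
\bibitem{SY81} R. Schoen, S.-T. Yau, Proof of the positive mass theorem II, Comm. Math. Phys. 79 (1981).
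\bibitem{Sz} J. Szeftel, Parametrix for wave equations on a rough background I--IV, arXiv:1204.1768--1204.1771; Sharp Strichartz estimates for the wave equation on a rough background, arXiv:1301.0112.
\bibitem{T79} G. Talenti, Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces, Ann. Mat. Pura Appl. 120 (1979).
\end{thebibliography}

\end{document}
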